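\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ov}{\overline}
\def\gl{\mathfrak{gl}}
\def\sl{\mathfrak{sl}}
\def\so{\mathfrak{so}}
\def\sp{\mathfrak{sp}}
\def\g{\mathfrak{g}}
\def\k{\mathfrak{k}}
\def\l{\mathfrak{l}}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\r{\mathfrak{r}}
\def\s{\mathfrak{s}}
\def\F{\mathfrak{F}}
\def\G{\mathfrak{G}}
\def\Ch{\mathcal{C}}
\def\Lat{\mathcal{L}}
\def\Par{\mathcal{P}}

\begin{document}

\title[Parabolic subalgebras with a prescribed Levi component]{Optimal bounds for the number of parabolic subalgebras of a finitary Lie algebra with a prescribed Levi component}
\author{Claude}
\date{Autonomous unpublished manuscript}


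\begin{abstract}
We give an exact formula for the number of self-normalizing parabolic subalgebras of $\sl_\infty$, $\so_\infty$, or $\sp_\infty$ with a prescribed Levi component $\l$, and we determine its largest finite value in each case. For $\sl_\infty$ and $\l$ with $n$ simple summands, the maximum is $n!$ times the largest product of positive integers with sum $n+1$. It has order $3^{n/3}\, n!$, and it replaces the bound $3 \cdot 2^{n-2}\, n!$ of Dan-Cohen and Penkov.

We also determine which subalgebras of $\so_\infty$ are Levi components of parabolic subalgebras. The answer involves a parity condition missing from the earlier classification.
\end{abstract}

\maketitle

\section{Introduction}

Parabolic subalgebras of finitary Lie algebras were described by means of generalized flags in \cite{DP, DPW}, following the treatment of Borel subalgebras in \cite{DiP}. In \cite{DP2}, Dan-Cohen and Penkov characterized the Levi components of parabolic subalgebras of $\sl_\infty$ and $\gl_\infty$, and they studied the set $\Par(\l)$ of self-normalizing parabolic subalgebras with Levi component $\l$. They found a criterion for $\Par(\l)$ to be finite, and proved that then $|\Par(\l)| \leq 3 \cdot 2^{n-2}\, n!$ if $\l$ has $n \geq 2$ simple summands. They suggested that this is typically not sharp. In the other direction they observed that $(n+1)!$ is attained, and they gave an example with $n=5$ and $|\Par(\l)| = 8 \cdot 5!$. We know of no later improvement, and of no such estimate for $\so_\infty$ or $\sp_\infty$.

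Here we solve the counting problem for all of these Lie algebras. We attach to $\l$ a commutative diagram of vector spaces, compute $|\Par(\l)|$ from it (Theorem~\ref{count}), and show that essentially every diagram occurs (Theorem~\ref{realize}). Our main result, Theorem~\ref{main}, then gives the largest finite value of $|\Par(\l)|$ for every $n$. For $\sl_\infty$ and $\gl_\infty$ it equals
$$3^{j}\, n!, \qquad 4 \cdot 3^{j-1}\, n!, \qquad 2 \cdot 3^{j}\, n!$$
for $n+1 = 3j$, $3j+1$, $3j+2$, respectively. Theorem~\ref{refined} gives the maximum also when the dimensions of all the summands are prescribed.

The orthogonal case has two further features. First, the classification of Levi components stated without proof in \cite[Theorem 6.1]{DP2} fails for $\so_\infty$ because of a parity obstruction. Theorem~\ref{classify} gives the correct one. Second, a special linear summand $\sl_2$ of a Levi component $\l$ forces $\Par(\l)$ to be uncountable.

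\section{Preliminaries}

\subsection{Background on finitary Lie algebras}

Let $V$ and $V_*$ be complex vector spaces of countably infinite dimension with a nondegenerate pairing. The \emph{closure} of a subspace $F$ is $\ov F := F^{\perp\perp}$. The sum of a closed subspace and a finite-dimensional one is closed, and $V$, $V_*$ have dual bases \cite{M}. The Lie algebra $\gl(V,V_*) = V \otimes V_*$ acts on $V$ by $(u \otimes w) v = \langle v,w\rangle u$, and $\sl(V,V_*)$ is its derived algebra. In the \emph{linear case}, $\g$ is one of these two.

In the \emph{self-dual case}, $V_* = V$ and the pairing is symmetric or antisymmetric. Set $\Theta(u \otimes w) := u \otimes w - w \otimes u$ or $u \otimes w + w \otimes u$, respectively. For a nondegenerate subspace $W$, let $\k(W) := \Theta(W \otimes W)$, which is $\so(W)$ or $\sp(W)$. In this case $\g = \k(V)$.

Let $B$ be a space of at most countable dimension with a possibly degenerate symmetric or antisymmetric form. A subspace is \emph{Lagrangian} if it equals its orthogonal complement in $B$. A Lagrangian exists if and only if the rank of the form is even or infinite, and then every isotropic vector lies in one. To see this, pass to the quotient by the radical and split off hyperbolic planes one at a time.

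We call $\l \subset \g$ \emph{standard} if it has the following form, with $\dim X_i \geq 2$ for all $i$.
\begin{itemize}
\item In the linear case, $\l = \bigoplus_{i \in I} \s_i$ with $\s_i = \sl(X_i,Y_i)$. Here $X_i \subset V$ and $Y_i \subset V_*$ are nondegenerately paired, and $\langle X_i, Y_j\rangle = 0$ for $i \neq j$.
\item In the self-dual case, $\l = \k(W) \oplus \bigoplus_{i \in I} \s_i$ with $\s_i = \Theta(\sl(X_i,Y_i))$. Here $X_i$ and $Y_i$ are isotropic, and the subspaces $W$ and $E_i := X_i \oplus Y_i$ are nondegenerate and pairwise orthogonal. For $\so(V)$ we require $W = 0$ or $\dim W \geq 3$.
\end{itemize}
The $\s_i$ are the \emph{special linear summands} of $\l$. In the linear case, $\l$ determines $X_i = \s_i V$ and $Y_i = \s_i V_*$. In the self-dual case it determines $W$ and the $E_i$. Indeed, the nonzero ones among them are the subspaces $\s V$ for the simple ideals $\s$ of $\l$, and only $W$ is a simple $\l$-module.

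A \emph{half} of $E_i$ is a nonzero isotropic $\s_i$-submodule of $E_i$. If $\dim X_i \geq 3$, then $X_i$ and $Y_i$ are nonisomorphic, so they are the only halves. If $\dim X_i = 2$, then $E_i \cong \C^2 \otimes U$, where the plane $U$ has a nondegenerate form of symmetry opposite to that of $V$. The halves then correspond to the isotropic lines in $U$, so there are two for $\sp(V)$ and uncountably many for $\so(V)$. In all cases, any two distinct halves may serve as $X_i$ and $Y_i$.

\subsection{Background on parabolic subalgebras}

A subalgebra $\p \subset \g$ is \emph{parabolic} if it contains a maximal locally solvable subalgebra. A \emph{Levi component} of $\p$ is a subalgebra complementary in $[\p,\p]$ to $\r \cap [\p,\p]$, where $\r$ is the locally solvable radical of $\p$.

In a chain of subspaces, two consecutive members $F' \subsetneq F''$ are called a \emph{pair}. A \emph{generalized flag} $\F$ is a chain in which every member belongs to a pair and every nonzero vector lies in $F'' \setminus F'$ for some pair. By \cite{DiP}, its stabilizer in $\gl(V,V_*)$ is the sum over all pairs
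\begin{equation} \label{stab}
\St_\F = \sum F'' \otimes (F')^\perp.
\end{equation}
The flag is \emph{semiclosed} if $\ov{F'} \in \{F', F''\}$ for every pair. Semiclosed flags $\F$ in $V$ and $\G$ in $V_*$ form a \emph{taut couple} if $\St_\G$ preserves each $F^\perp$ for $F \in \F$, and vice versa. In the self-dual case, $\F$ is \emph{self-taut} if $\F$, $\F$ is a taut couple.

\begin{theorem}[\cite{DP}; {\cite[Theorems 2.7 and 2.8]{DPW}}] \label{known}
The normalizer of a parabolic subalgebra of $\g$ is a self-normalizing parabolic subalgebra with the same Levi components. The self-normalizing parabolic subalgebras are the stabilizers in $\g$ of taut couples in the linear case, and of self-taut flags in the self-dual case.

The stabilizer determines the couple or flag, with one exception. If $\g = \so(V)$ and the flag contains a closed isotropic subspace $L$ with $\dim L^\perp/L = 2$, then exactly three self-taut flags have this stabilizer. They differ only strictly between $L$ and $L^\perp$, where they contain either nothing or one of the two isotropic subspaces.
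\end{theorem}

It is convenient to separate the closed subspaces of a flag from the rest. A chain of closed subspaces of $V$ is \emph{complete} if it contains $0$ and $V$ and is stable under intersections and closures of unions. We call its pairs $M \subset N$ \emph{jumps}. A jump is \emph{small} if $\dim N/M = 1$, and \emph{large} otherwise. A \emph{marking} assigns to each jump a subspace $P \supset M$ with $\ov P = N$, called its \emph{mark}.

\begin{lemma} \label{marked}
Let $\F$ be a semiclosed flag. The closed $\St_\F$-stable subspaces form a complete chain $\Ch(\F)$, whose jumps are the inclusions $F' \subset \ov{F''}$ for the pairs of $\F$ with $F'$ closed. Marking these jumps by $F''$ gives a bijection from semiclosed flags to marked complete chains. Moreover, $\F$, $\G$ is a taut couple if and only if $\Ch(\G) = \Ch(\F)^\perp$.
\end{lemma}

\begin{proof}
By \cite[Lemma 3.1]{DP}, the nonzero members of $\Ch(\F)$ are the closed subspaces which are unions of members of $\F$. Hence $\Ch(\F)$ is a chain. It is complete, since stability is preserved by intersections, sums, and closures. The listed inclusions are clearly jumps. Conversely, given a jump $M \subset N$, choose a pair of $\F$ with $M \subset F' \subset F'' \subset N$. If $F' \neq M$, there is another pair with $M \subset K' \subset K'' \subset F'$, and $\ov{K'} \subset K'' \neq N$ forces $K' = M$. In either case $M$ is the smaller member of a pair of $\F$.

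Now take a marked complete chain. For $v \neq 0$, let $N_v$ be the smallest member containing $v$, and let $M_v$ be the union of the members not containing $v$. Either $M_v \subset N_v$ is a jump, or $\ov{M_v} = N_v$. Thus the $M_v$, the $N_v$, and the marks form a semiclosed flag. A closed union of members of this flag contains $N_v$ whenever it contains $v$, so it belongs to the given chain. Therefore the flag yields the given marked chain.

Suppose the marked chain came from $\F$. We claim that each pair $K' \subset K''$ of the new flag is a pair of $\F$, so that the two flags coincide. This is clear if $K'$ is closed. Otherwise $\ov{K'} = K''$, and by semiclosedness every pair of $\F$ between $K'$ and $K''$ has larger member $K''$. So there is only one such pair, and it is $K' \subset K''$.

The last claim holds because $F^\perp = \ov F^\perp$ for $F \in \F$, while $M^\perp$ is an intersection of subspaces $F^\perp$ for $M \in \Ch(\F)$.
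\end{proof}

\subsection{Levi components of a given parabolic subalgebra}

Fix a taut couple or a self-taut flag, with chain $\Ch$ in $V$. For a jump $\gamma = (M_\gamma \subset N_\gamma)$, let $P_\gamma$ be its mark, and let $Q_\gamma$ be the mark of $N_\gamma^\perp \subset M_\gamma^\perp$. Then $P_\gamma/M_\gamma$ and $Q_\gamma/N_\gamma^\perp$ are nondegenerately paired.

In the linear case put $\Ch_0 := \Ch$. In the self-dual case, let $\Ch_0$ consist of the isotropic members of $\Ch$, and let $Z$ be the largest of them. Then $\Ch = \Ch_0 \cup \Ch_0^\perp$. Let $R$ be the mark of $Z \subset Z^\perp$, with $R := Z$ if $Z = Z^\perp$.

We call a self-taut flag \emph{reduced} unless $\g = \so(V)$ and $\dim R/Z = 2$. By Theorem~\ref{known}, it suffices to consider reduced flags. Two distinct reduced flags have the same stabilizer exactly when $\g = \so(V)$, both chains $\Ch_0$ end in a small jump $L \subset Z = Z^\perp$, and the flags differ only in $Z$. We call such flags, and their chains $\Ch_0$, \emph{twins}.

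\begin{prop} \label{levi}
Let $\p$ be the stabilizer of a taut couple or of a reduced self-taut flag. The Levi components of $\p$ are the standard subalgebras which can be written with $I$ equal to the set of large jumps of $\Ch_0$ and
$$P_\gamma = M_\gamma \oplus X_\gamma, \qquad Q_\gamma = N_\gamma^\perp \oplus Y_\gamma \qquad (\gamma \in I).$$
In the self-dual case one requires in addition that $R = Z \oplus W$, except that $W = 0$ when $\dim R/Z = 1$.
\end{prop}

\begin{proof}
The linear case is \cite[Theorem 3.5]{DP2}. The self-dual case is stated without proof in \cite[Theorems 6.2 and 6.3]{DP2}, so we supply an argument.

Elements of $\p$ have finite rank, so their action on the quotients of the flag defines a homomorphism
$$\pi \colon \p \to \m := \k(R/Z) \oplus \bigoplus_\gamma \gl(P_\gamma/M_\gamma, Q_\gamma/N_\gamma^\perp),$$
where $\gamma$ runs over the jumps of $\Ch_0$. It is surjective, as $\p$ contains $\Theta(R \otimes R)$ and $\Theta(P_\gamma \otimes Q_\gamma)$ by \eqref{stab}. Also by \eqref{stab}, $\p$ acts by zero on $F''/F'$ when $F'$ is not closed. So $\ker \pi$ acts by zero on every $F''/F'$ and is locally nilpotent.

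Since the flag is reduced, $[\m,\m]$ is the locally semisimple direct sum of $\k(R/Z)$ and the special linear algebras of the large jumps. Call these summands blocks. It follows that $\r \cap [\p,\p] = \ker \pi \cap [\p,\p]$. Hence the Levi components are the subalgebras which $\pi$ maps isomorphically onto $[\m,\m]$. The subalgebras in the statement have this property.

Conversely, let $\l$ be a Levi component, and let $\s \subset \l$ correspond to the block of a large jump $\gamma$. If $\s$ is infinite dimensional, use dual bases to exhaust it by subalgebras $\s^m \cong \sl_m$, $m \geq 3$. Otherwise take $\s^m = \s$. The $\s^m$-module $V$ is semisimple, and $\s^m$ acts nontrivially on only two quotients of the flag. Thus $\s^m V = X^m \oplus Y^m$, where the submodules $X^m \subset P_\gamma$ and $Y^m \subset Q_\gamma$ map isomorphically onto $\s^m(P_\gamma/M_\gamma)$ and $\s^m(Q_\gamma/N_\gamma^\perp)$. They are nondegenerately paired, and $X^m$ is isotropic.

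If $\dim Y^m \geq 3$, then $Y^m$ is not self-dual, so it is isotropic. In this case $X^m$ and $Y^m$ are isotypic components, so they increase with $m$. If $\s \cong \sl_2$, we choose $Y^m$ isotropic by writing $\s V \cong \C^2 \otimes U$ as above. The unions $X_\gamma$ and $Y_\gamma$ are complements as required, and $\s V = X_\gamma \oplus Y_\gamma$. Hence $\s \subset \k(X_\gamma \oplus Y_\gamma)$. As $\s$ preserves $X_\gamma$ and $Y_\gamma$, it lies in $\Theta(X_\gamma \otimes Y_\gamma)$, on which $\pi$ is injective. So $\s = \Theta(\sl(X_\gamma,Y_\gamma))$.

If $\s$ corresponds to a nonzero block $\k(R/Z)$, the same argument with one nontrivial quotient gives $R = Z \oplus W$ and $\s = \k(W)$ for $W := \s V$. Finally, ideals $\s$, $\s'$ corresponding to distinct blocks commute. Thus $\s \s' V \subset \s V \cap \s' V = 0$, which means that $\s V \perp \s' V$.
\end{proof}

\section{Parabolic subalgebras of $\sl_\infty$ and $\gl_\infty$ as maximal chains}

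In this section $\l$ is a standard subalgebra in the linear case, and $\Lat$ is the set of closed $\l$-submodules of $V$, ordered by inclusion. We recast \cite[Corollaries 4.1 and 4.2]{DP2} in a form suited to counting. A \emph{cover} is a proper inclusion in $\Lat$ with no member of $\Lat$ strictly between.

\begin{lemma} \label{covers}
\begin{enumerate}
\item A subspace $M \subset V$ is an $\l$-submodule if and only if, for each $i$, either $X_i \subset M$ or $M \subset Y_i^\perp$.
\item An inclusion $M \subset N$ in $\Lat$ is a cover if and only if $\dim N/M = 1$ or
\begin{equation} \label{cov}
N = \ov{M + X_i} \quad \textrm{and} \quad M = N \cap Y_i^\perp
\end{equation}
for some $i$. In the latter case, $i$ is the only index with $X_i \subset N$ and $X_i \not\subset M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The subspace $\s_i M$ is a submodule of the simple module $X_i$, and it vanishes exactly when $M \subset Y_i^\perp$. This gives (1).

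Let $M \subset N$ be a cover. If $M$ and $N$ contain the same $X_i$, then $M + \C v \in \Lat$ for all $v \in N$, so $\dim N/M = 1$. If $X_i \subset N$ and $X_i \not\subset M$, then $\ov{M + X_i} \neq M$ and $N \cap Y_i^\perp \neq N$ are members of $\Lat$ between $M$ and $N$, so \eqref{cov} holds. Conversely, \eqref{cov} defines a cover by (1). Finally, if $j \neq i$ and $X_j \not\subset M$, then $\ov{M + X_i} \subset Y_j^\perp$.
\end{proof}

\begin{theorem} \label{linear}
Sending a parabolic subalgebra to its chain $\Ch$ is a bijection from $\Par(\l)$ to the set of maximal chains in $\Lat$.
\end{theorem}

\begin{proof}
A chain in $\Lat$ is maximal if and only if it is complete and its jumps are covers. Indeed, a new subspace comparable with all members of a complete chain lies inside a jump.

Let $\p \in \Par(\l)$. By Proposition~\ref{levi}, each large jump satisfies $N = \ov{M + X_i}$ and $M = (N^\perp + Y_i)^\perp$ for some $i$, which is \eqref{cov}. So $\Ch$ is maximal. The jump determines $i$, and with it both marks. Hence $\Ch$ determines $\p$.

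Conversely, let $\Ch$ be a maximal chain and let $i \in I$. By Lemma~\ref{covers}(1), the largest member $M$ contained in $Y_i^\perp$ and the smallest member $N$ containing $X_i$ form a jump. It is large because $M \cap X_i = 0$. By Lemma~\ref{covers}(2), this gives a bijection from $I$ to the large jumps, and \eqref{cov} holds. So $M \oplus X_i$ and $N^\perp \oplus Y_i$ are marks for $M \subset N$ and $N^\perp \subset M^\perp$. By Lemma~\ref{marked} they define a taut couple, whose stabilizer lies in $\Par(\l)$ by Proposition~\ref{levi}.
\end{proof}

\section{The Levi components which occur in $\so_\infty$ and $\sp_\infty$}

Now let $\l$ be standard in the self-dual case, and let $\Lat$ be the set of closed \emph{isotropic} $\l$-submodules of $V$. We parametrize $\Par(\l)$ and decide when it is nonempty.

A \emph{type} is a set $J$ consisting of at most one half of each $E_i$. It is \emph{full} if every $E_i$ is represented. Let $X_J$ be the sum of the members of $J$, and put
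$$B_J := \Big( W + X_J + \sum_{E_i \textrm{ not represented in } J} E_i \Big)^\perp.$$
The type of an isotropic submodule is the set of halves it contains.

\begin{lemma} \label{types}
An isotropic subspace $M$ is an $\l$-submodule of type $J$ if and only if $X_J \subset M \subset B_J$. The maximal elements of $\Lat$ are the maximal isotropic subspaces of the spaces $B_J$ with $J$ full.
\end{lemma}

\begin{proof}
Sufficiency follows from $\l B_J \subset X_J$. Conversely, let $M$ be an isotropic submodule of type $J$. Then $M \perp X_J$. Since $W$ is zero or a simple nonisotropic module, $\k(W) M \subset W \cap M = 0$, so $M \perp W$. If $E_i$ is not represented in $J$, then $\s_i M \subset E_i \cap M = 0$, so $M \perp E_i$.

In the last situation $\ov{M + X_i}$ is a larger element of $\Lat$, so maximal elements have full type. The second claim follows, because a maximal isotropic subspace of $B_J$ is closed and contains $X_J$.
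\end{proof}

A maximal chain in $\Lat$ has a largest member $Z$, which has a full type $J$. We call the chain \emph{admissible} if $W = 0$ or $Z = (Z + W)^\perp$. As $B_J = (W + X_J)^\perp$, this equation says that $Z$ is Lagrangian in $B_J$. For $\sp(V)$ it is automatic.

\begin{theorem} \label{selfdual}
The map $\F \mapsto \Ch_0$ is a bijection from the reduced self-taut flags whose stabilizer lies in $\Par(\l)$ to the admissible chains in $\Lat$. Thus $\Par(\l)$ is the set of admissible chains with twins identified. Twins occur only if $\g = \so(V)$ and $W = 0$.
\end{theorem}

\begin{proof}
Suppose $Z \in \Lat$ has full type, and name the halves so that $X_i \subset Z$ for all $i$. Then $\l$ acts on $Z$ by the same operators as $\bigoplus_i \sl(X_i,Y_i) \subset \gl(V,V)$. So Lemma~\ref{covers} describes the members of $\Lat$ below $Z$ and the covers among them.

Let $\F$ be a flag as in the statement. By Proposition~\ref{levi}, its subspace $Z$ has full type, and either $Z = R^\perp = (Z + W)^\perp$, or $W = 0$ and $\dim Z^\perp/Z = 1$. In both cases $Z$ is maximal in $\Lat$. As in Theorem~\ref{linear}, all jumps of $\Ch_0$ are covers, so $\Ch_0$ is admissible. The marks which are not forced by small jumps are $M \oplus X_i$, $N^\perp \oplus Y_i = N^\perp + E_i$, and $Z \oplus W$. These are determined by $\Ch_0$ and $\l$, so the map is injective.

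Given an admissible chain $\Ch_0$, mark the jumps of $\Ch_0$ and $\Ch_0^\perp$ as in Theorem~\ref{linear}. If $W \neq 0$, admissibility says that $Z \oplus W$ is a mark for $Z \subset Z^\perp$. If $W = 0$, then $Z^\perp \subset B_J$, so $Z^\perp/Z$ has no isotropic line and has dimension at most $1$. In both cases we obtain a marking of the complete chain $\Ch_0 \cup \Ch_0^\perp$, and the corresponding self-taut flag is reduced. Its stabilizer lies in $\Par(\l)$ by Proposition~\ref{levi}. Finally, $Z = Z^\perp$ forces $W = 0$.
\end{proof}

Call a full type $J$ \emph{good} if $W = 0$ or the form on $(W + X_J)^\perp$ has even or infinite rank. An arbitrary type is good if it is contained in a good full type. For $\sp(V)$ all types are good.

\begin{theorem} \label{classify}
A subalgebra of $\so(V)$ or $\sp(V)$ is a Levi component of a parabolic subalgebra if and only if it is standard and has a good full type.
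\end{theorem}

\begin{proof}
Levi components are standard by Theorem~\ref{known} and Proposition~\ref{levi}. Every maximal element of $\Lat$ is the largest member of a maximal chain, and $B_J$ has a Lagrangian exactly when its rank is even or infinite. So the good full types are precisely the types of the largest members of admissible chains. Now apply Theorem~\ref{selfdual}.
\end{proof}

For example, let $V = W \oplus \C e$ be an orthogonal direct sum. The only type is empty, and $W^\perp$ has rank $1$. Hence $\so(W)$ is not a Levi component of any parabolic subalgebra of $\so(V)$, contrary to \cite[Theorem 6.1]{DP2}.

The parity can depend on the type. Let $V = W \oplus X \oplus Y \oplus \C e$, where $W \neq 0$, $X$, $Y$ are as in the definition of a standard subalgebra and $X$, $Y$ have infinite dual bases $\{x_j\}$, $\{y_j\}$. Set $e \perp W + Y$ and $\langle e,e\rangle = \langle e,x_j\rangle = 1$ for all $j$. Then $(W + X)^\perp = X$ has rank $0$, while $(W + Y)^\perp = Y \oplus \C e$ has rank $1$.

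\section{An exact count} \label{counting}

From now on $\l$ is standard with $I = \{1, \ldots, n\}$. To treat all cases together, we make the following conventions in the linear case. A type is a subset $J \subset I$, with
$$X_J := \sum_{i \in J} X_i, \qquad B_J := \Big(\sum_{i \notin J} Y_i\Big)^\perp.$$
All types are good, and all maximal chains are admissible. The space $B_J$ carries the zero form, so that all its subspaces are isotropic.

In every case define
$$H_J := B_J / \ov{X_J}.$$
The form on $B_J$ descends to $H_J$. For $J \subset K$, the inclusion $B_J \subset B_K$ induces a map $H_J \to H_K$ preserving the forms. In the linear case, the dimensions of the $H_J$ appear in the finiteness criterion of \cite[Theorem 5.1]{DP2}. The exact count depends also on the maps.

Let $e(J)$ be the number of isotropic lines in $H_J$. It is uncountable unless $\dim H_J \leq 1$, or $\g = \so(V)$ and $H_J$ is a plane with a nonzero form. In these cases $e(J) \leq 2$, with equality exactly for a nondegenerate plane.

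A \emph{route} is a sequence of good types $J_0 \subset \cdots \subset J_n$ with $|J_t| = t$. In the linear case a route is just an ordering of $I$. Given a route, cut $\{0, \ldots, n\}$ between $t$ and $t+1$ whenever $H_{J_t} \to H_{J_{t+1}}$ is not injective. Call the resulting intervals \emph{segments}. Let $b$ be their number, and let $w_j$ be the sum of $e(J_t)$ over the $j$th segment. Finally, put $\delta := 1$ if $\g = \so(V)$ and $W = 0$, and $\delta := 0$ otherwise.

\begin{theorem} \label{count}
Suppose $\Par(\l)$ is nonempty. It is finite if and only if
\begin{enumerate}
\item $e(J)$ is finite for every good type $J$, and
\item $\dim X_i \geq 3$ for all $i$, in case $\g = \so(V)$.
\end{enumerate}
Otherwise it is uncountable. When it is finite,
\begin{equation} \label{formula}
|\Par(\l)| = \sum_{\mathrm{routes}} w_1 \cdots w_{b-1} \cdot \max\{1, \, w_b - \delta\}.
\end{equation}
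\end{theorem}

\begin{proof}
Suppose (2) fails for $i$. Then $V = E_i \oplus E_i^\perp$, so changing the half of $E_i$ in a full type $J$ does not change the rank of $B_J$. There are therefore uncountably many good full types, and uncountably many admissible chains.

Suppose (1) fails for $J$, and let $K \supset J$ be good and full. The isotropic lines of $H_J$ give uncountably many pairwise incomparable elements $\ov{X_J} + \C v$ of $\Lat$. Each lies in an admissible chain. This needs comment only if $W \neq 0$, and then it suffices to choose a Lagrangian of $B_K$ containing $v$. By Theorems~\ref{linear} and~\ref{selfdual}, the failure of either condition thus makes $\Par(\l)$ uncountable.

Now assume (1) and (2). By Lemma~\ref{covers}, the types of the members of an admissible chain form a route. Conversely, a maximal chain whose types form a route is admissible, since in a space of finite even rank every maximal isotropic subspace is Lagrangian. There are finitely many routes. We fix one and count its chains.

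Every subspace between $\ov{X_{J_t}}$ and $B_{J_t}$ is closed, as $H_{J_t}$ is finite dimensional. So the elements of $\Lat$ of type $J_t$ can be written as $(t,U)$, where $U$ is zero or an isotropic line in $H_{J_t}$. Let $\varphi_t \colon H_{J_t} \to H_{J_{t+1}}$ be the natural map. If $J_{t+1}$ arises from $J_t$ by adding $X_i$, then $B_{J_t} = B_{J_{t+1}} \cap Y_i^\perp$. For $(t,U) \subset (t+1,U')$, condition \eqref{cov} therefore reads $U' = \varphi_t(U)$ and $U = \varphi_t^{-1}(U')$. Hence the covers are
$$(t,0) \subset (t,\ell) \ \textrm{ for an isotropic line } \ell, \qquad (t,U) \subset (t+1, \varphi_t(U)) \ \textrm{ for } U \supset \ker \varphi_t.$$

If $\varphi_t$ is injective, each $(t,U)$ has exactly one cover of the second kind, and it preserves $\dim U$. If not, then $\ker \varphi_t$ lies in the radical of $H_{J_t}$. As $H_{J_t}$ contains no isotropic plane, $\ker \varphi_t$ is its only isotropic line. The only passage from $t$ to $t+1$ is then $(t, \ker \varphi_t) \subset (t+1, 0)$.

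A maximal chain thus enters each segment with $U = 0$. For $j < b$, it must make exactly one step of the first kind in the $j$th segment. This step can be chosen freely, in $w_j$ ways, and it determines the chain along the segment. The same holds for the last segment if $e(J_n) > 0$, because the chain must end in a maximal element. If $e(J_n) = 0$, then $w_b = 0$ by injectivity, and there is one way to traverse the last segment. This proves \eqref{formula} when $\delta = 0$.

When $\delta = 1$, the form on $H_{J_n} = X_{J_n}^\perp / \ov{X_{J_n}}$ is nondegenerate, so $e(J_n)$ is $0$ or $2$. The chains with a twin are those whose last step is $(n,0) \subset (n,\ell)$, and the twin uses the other isotropic line. So if $w_b > 0$, exactly two of the $w_b$ choices are identified.
\end{proof}

As an illustration, take the example with $n = 2$ in \cite[Section 5]{DP2}. There $H_{\{1\}} = 0$, the other three spaces are lines, and the only nonzero map between them is $H_{\{2\}} \to H_{\{1,2\}}$. The two routes contribute $1$ and $2$, which accounts for the three parabolic subalgebras listed there.

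We show next that the diagram of the $H_J$ can be prescribed. When all $X_i$ are infinite dimensional, the poset of types depends only on $n$. It consists of the subsets of $\{1, \ldots, n\}$ in the linear case. In the self-dual case it consists of the subsets of $\{\pm 1, \ldots, \pm n\}$ containing no two opposite elements, where $X_{-i} := Y_i$.

A \emph{diagram} is a functor $J \mapsto G_J$ from this poset to finite-dimensional vector spaces. We denote all its maps by $\psi$. In the self-dual case, we require the $G_J$ to carry forms $\beta_J$, of the same symmetry as that of $V$, which are preserved by the maps.

\begin{theorem} \label{realize}
Let $n \geq 1$. Every diagram is isomorphic to the diagram $(H_J)$ of a standard subalgebra of $\g$ in which all $X_i$, and in the self-dual case also $W$, are infinite dimensional. In the self-dual case this holds for $n = 0$ as well. If $n \geq 1$ and $\beta_J$ is nondegenerate for all full $J$, one may instead take $W = 0$.
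\end{theorem}

The construction presents the diagram as the image of a map from a projective diagram to an injective one, as in the flange presentations of \cite{Mi}. The device of adjoining vectors which pair with prescribed summands comes from the example with $n=5$ in \cite{DP2}.

\begin{proof}
All nondegenerate pairings of a given kind in countably infinite dimension are isomorphic, so we are free to construct $V$ and $V_*$.

In the linear case, take nondegenerately paired spaces $X_i$, $Y_i$ of countably infinite dimension, with $X_i \perp Y_j$ for $i \neq j$. Put
$$V := \bigoplus_i X_i \oplus \bigoplus_S G_S, \qquad V_* := \bigoplus_i Y_i \oplus \bigoplus_K G_K^*,$$
where $S$ and $K$ run over all types. For $g \in G_S$ and $\xi \in G_K^*$, set
\begin{equation} \label{pairing}
\langle g, \xi \rangle := \xi(\psi g) \ \textrm{ if } S \subset K, \qquad \langle g, \xi \rangle := 0 \ \textrm{ otherwise}.
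\end{equation}
The quotient $Y_i^*/X_i$ of the full dual of $Y_i$ is infinite dimensional. So we can pair the $G_S$ with $Y_i$ in such a way that $G_S \perp Y_i$ for $i \notin S$, while $\bigoplus_{S \ni i} G_S \to Y_i^*/X_i$ is injective. Likewise we arrange that $X_i \perp G_K^*$ for $i \in K$, while $\bigoplus_{K \not\ni i} G_K^* \to X_i^*/Y_i$ is injective. Then
$$B_J = X_J \oplus \bigoplus_{S \subset J} G_S, \qquad X_J^\perp = \bigoplus_{i \notin J} Y_i \oplus \bigoplus_{K \supset J} G_K^*.$$

Let $q_J \colon B_J \to G_J$ be the surjection which is zero on $X_J$ and $\psi$ on each $G_S$. A vector $v \in B_J$ is orthogonal to $Y_i$ for $i \notin J$, and $\langle v, \xi\rangle = \xi(\psi q_J v)$ for $\xi \in G_K^*$ with $K \supset J$. Hence $X_J^{\perp\perp} = \ker q_J$. For $J = \emptyset$ this gives $V_*^\perp = 0$. Moreover $V^\perp \subset X_I^\perp = G_I^*$, so $V^\perp = 0$ by \eqref{pairing}. Thus the pairing is nondegenerate, and the $q_J$ induce an isomorphism of diagrams.

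In the self-dual case, let $\Omega := \{\pm 1, \ldots, \pm n\}$. If $W$ is to be nonzero, adjoin $0$ to $\Omega$ and write $X_0 := W$. Take spaces $X_\omega$ of countably infinite dimension, with a nondegenerate form on their direct sum in which $X_\omega$ pairs only with $X_{-\omega}$. For a type $K$, let $K^\dagger := \Omega \setminus (-K)$. If $W = 0$ and $K$ is full, then $K^\dagger = K$. Otherwise $K^\dagger$ is not a type.

Define $T_S := G_S$ for each type $S$, and $T_{K^\dagger} := G_K^*$ for each type $K \neq K^\dagger$. For all other $S \subset \Omega$ put $T_S := 0$. Let
$$V := \bigoplus_{\omega \in \Omega} X_\omega \oplus \bigoplus_{S \subset \Omega} T_S.$$
Pair $G_S$ with $G_K^*$ by \eqref{pairing}, and let the sum of the $G_K^*$ be isotropic. For $g \in G_S$ and $g' \in G_{S'}$, let $\langle g,g'\rangle$ be $\beta_{S \cup S'}(\psi g, \psi g')$ if $S \cup S'$ is a type, and zero otherwise. As before, arrange that $T_S \perp X_{-\omega}$ for $\omega \notin S$, while $\bigoplus_{S \ni \omega} T_S \to X_{-\omega}^*/X_\omega$ is injective. Extend the form by symmetry or antisymmetry. For a type $J$ we obtain
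$$B_J = X_J \oplus \bigoplus_{S \subset J} G_S, \qquad X_J^\perp = \bigoplus_{\omega \in J^\dagger} X_\omega \oplus \bigoplus_{S \subset J^\dagger} T_S.$$

The last sum consists of the $G_{S'}$ for which $J \cup S'$ is a type, and the $G_K^*$ with $J \subset K \neq K^\dagger$. Define $q_J$ as before. A vector $v \in B_J$ is orthogonal to $X_\omega$ for $\omega \in J^\dagger$, and it pairs with the other summands by
$$\langle v, g'\rangle = \beta_{J \cup S'}(\psi q_J v, \psi g'), \qquad \langle v, \xi\rangle = \xi(\psi q_J v).$$
These all vanish if and only if $q_J v = 0$. Indeed, take $K = J$ if $J \neq J^\dagger$, and otherwise take $S' = J$ and use the nondegeneracy of $\beta_J$. So again $X_J^{\perp\perp} = \ker q_J$, and $J = \emptyset$ shows that $V$ is nondegenerate. The $q_J$ preserve the forms and induce the required isomorphism.
\end{proof}

\section{The optimal bounds}

We now maximize \eqref{formula}. For $m \geq 1$ define
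$$\mu(m) := \max\, r_1 \cdots r_b, \qquad \nu(m) := \max\, r_1 \cdots r_{b-1} (2 r_b - 1),$$
where the maxima are over all compositions $m = r_1 + \cdots + r_b$ into any number of positive parts. Explicitly,
\begin{align*}
\mu(1), \ldots, \mu(4) &= 1, 2, 3, 4, & \mu(m+3) &= 3\mu(m) \quad (m \geq 2), \\
\nu(2), \ldots, \nu(5) &= 3, 5, 7, 10, & \nu(m+3) &= 3\nu(m) \quad (m \geq 3).
\end{align*}
The evaluation of $\mu$ is classical. The product does not decrease if one merges a part $1$ with another part, splits a part $r \geq 4$ into $2$ and $r-2$, or replaces $2+2+2$ by $3+3$. For $\nu$, note that $2(2r-5) > 2r-1$ when $r \geq 5$. So $\nu(m)$ is the maximum of $(2r-1)\mu(m-r)$ over $r \leq \min\{4,m\}$, where $\mu(0) := 1$. This gives the values $3, 5, 7, 10, 15, 21, 30$ for $2 \leq m \leq 8$, and for $m \geq 6$ the recursion follows from that of $\mu$.

\begin{theorem} \label{main}
Let $n \geq 1$. Among the standard subalgebras $\l \subset \g$ with $n$ special linear summands, the largest finite value of $|\Par(\l)|$ is exactly
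$$\begin{array}{rl}
n! \, \mu(n+1) & \textrm{for } \g = \sl(V,V_*) \textrm{ or } \gl(V,V_*), \\[2pt]
2^n \, n! \, \mu(n) & \textrm{for } \g = \sp(V) \textrm{ and } W = 0, \\[2pt]
2^n \, n! \, \mu(n+1) & \textrm{for } \g = \sp(V) \textrm{ and } W \neq 0, \\[2pt]
2^n \, n! \, \nu(n+1) & \textrm{for } \g = \so(V) \textrm{ and } W = 0, \\[2pt]
2^{n+1} \, n! \, \mu(n+1) & \textrm{for } \g = \so(V) \textrm{ and } W \neq 0.
\end{array}$$
\end{theorem}

\begin{proof}
Let $c := 1$ in the linear case and $c := 2$ in the self-dual case. In the five cases listed, let $\rho(r)$ be $r$, $1$, $r$, $2r-1$, and $2r$, respectively. The asserted value is $c^n n!$ times the maximum of $r_1 \cdots r_{b-1}\, \rho(r_b)$ over all compositions of $n+1$.

Suppose $\Par(\l)$ is finite and nonempty. By condition (2) of Theorem~\ref{count}, there are at most $c^n n!$ routes. Fix one, and let $r_1, \ldots, r_b$ be the cardinalities of its segments, so that $\sum r_j = n+1$.

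If $e(J_t) = 2$ and $t < n$, then $H_{J_t}$ is a nondegenerate plane. So $\varphi_t$ is injective, and $H_{J_{t+1}}$ is again a nondegenerate plane. Hence $e(J_t) = 2$ is possible only in the last segment, and $w_j \leq r_j$ for $j < b$. Moreover $w_b \leq 2r_b$ for $\so(V)$, and $w_b \leq r_b$ otherwise. For $\sp(V)$ with $W = 0$, the space $H_{J_n}$ is nondegenerate symplectic of dimension at most $1$, so it vanishes and $w_b = 0$. In every case, the route contributes at most $r_1 \cdots r_{b-1}\, \rho(r_b)$ to \eqref{formula}. This proves the upper bound.

Conversely, take any composition of $n+1$, and divide $\{0, \ldots, n\}$ into consecutive intervals of cardinalities $r_1, \ldots, r_b$. If $|J|$ is not in the last interval, let $G_J := \C$ with the zero form. If $|J|$ is in the last interval, let $G_J$ be $\C$ in the first and third cases, zero in the second, and a fixed nondegenerate plane in the last two. For $J \subset K$, let $G_J \to G_K$ be the identity if $|J|$ and $|K|$ lie in the same interval, and zero otherwise.

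This is a diagram, and Theorem~\ref{realize} realizes it by a subalgebra $\l$ with $W$ as required. All types are good, since all ranks are $0$ or $2$, and the conditions of Theorem~\ref{count} hold. Each of the $c^n n!$ routes has the chosen intervals as its segments, and contributes exactly $r_1 \cdots r_{b-1}\, \rho(r_b)$.
\end{proof}

For $\sl_\infty$, the first values compare with the bounds of \cite{DP2} as follows.
$$\begin{array}{l|rrrrr}
n & 2 & 3 & 4 & 5 & 6 \\ \hline
\textrm{lower bound in \cite{DP2}} & 6 & 24 & 120 & 960 & 5040 \\
\textrm{maximum} & 6 & 24 & 144 & 1080 & 8640 \\
\textrm{upper bound in \cite{DP2}} & 6 & 36 & 288 & 2880 & 34560
\end{array}$$
In particular, $3 \cdot 2^{n-2}\, n!$ is not attained for any $n \geq 3$, and $(n+1)!$ is an upper bound exactly when $n \leq 3$.

\section{Some refinements}

The extremal subalgebras above have only infinite-dimensional summands. We now prescribe the dimensions of all $X_i$ and of $W$. In view of Theorem~\ref{count}, we assume that at least one of these is infinite, and that $\dim X_i \geq 3$ for all $i$ if $\g = \so(V)$. Let $k$ be the number of infinite-dimensional $X_i$, and let $c$ be as in the last proof.

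\begin{theorem} \label{refined}
For the prescribed dimensions, the largest finite value of $|\Par(\l)|$ is
$$c^n \, k! \max_{r_1 + \cdots + r_b = k+1} \frac{(n+b)!}{(k+b)!} \, r_1 \cdots r_{b-1} \, \rho,$$
where, with $\theta := (k+b)/(n+b)$,
$$\rho := \begin{cases}
r_b & \textrm{in the linear case, and for } \sp(V) \textrm{ with } \dim W = \infty, \\
\theta & \textrm{for } \sp(V) \textrm{ with } \dim W < \infty, \\
2 r_b - \delta\theta & \textrm{for } \so(V).
\end{cases}$$
\end{theorem}

\begin{proof}
The $f := n-k$ finite-dimensional couples $X_i$, $Y_i$ split off from $V$ and $V_*$ as orthogonal direct summands. Let $\l'$ be the sum of the other summands of $\l$, acting on the complement, and let $\Lat'$ be its poset. By Lemmas~\ref{covers} and~\ref{types}, $\Lat$ is the product of $\Lat'$ and $f$ posets, each consisting of a least element and $c$ maximal ones. An admissible chain in $\Lat$ is thus obtained by inserting $f$ steps into an admissible chain in $\Lat'$. If the latter has $s$ steps, there are $c^f (s+f)!/s!$ ways to do so.

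Fix a route for $\l'$. By the proof of Theorem~\ref{count}, its chains have $s = k+b$ steps if $w_b > 0$, and $s = k+b-1$ steps if $w_b = 0$. Lowering $s$ from $k+b$ to $k+b-1$ multiplies the number of insertions by $\theta$. Equivalently, for $s = k+b$, a proportion $\theta$ of the insertions leave the last step in last place.

If $\delta = 1$ and $w_b > 0$, the chains with a twin arise from exactly these insertions, applied to two of the $w_b$ choices in the last segment. The route therefore contributes
$$c^f \, \frac{(n+b)!}{(k+b)!} \, w_1 \cdots w_{b-1} \max\{\theta, \, w_b - \delta\theta\}$$
to $|\Par(\l)|$. There are at most $c^k k!$ routes, and the $w_j$ are bounded as in Theorem~\ref{main}. If $\dim W < \infty$, then $V = W \oplus W^\perp$, so $H_J$ is nondegenerate for full $J$. For $\sp(V)$ this forces $w_b = 0$. The upper bound follows.

To attain it, realize the diagram from the proof of Theorem~\ref{main} for an optimal composition of $k+1$. If $W$ is to be finite dimensional, use the diagram and realization for $W = 0$. Then adjoin all the finite-dimensional spaces as orthogonal direct summands.
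\end{proof}

Finally, for $\gl_\infty$ we remove the assumption that the parabolic subalgebras are self-normalizing.

\begin{cor}
Let $\l \subset \gl(V,V_*)$ be standard with $n$ simple summands. The set of all parabolic subalgebras with Levi component $\l$ is finite if and only if $\Par(\l)$ is finite and exactly one summand is infinite dimensional. It then has $2|\Par(\l)|$ elements, and the largest value of this number is
$$\max\{2\,(n+1)!, \ (n+2)!/3\}.$$
\end{cor}

\begin{proof}
Let $\p \in \Par(\l)$, and let $\p_- \subset \p$ be the common kernel of the traces on the $k$ infinite-dimensional quotients $P_\gamma/M_\gamma$. The parabolic subalgebras with normalizer $\p$ are the subspaces between $\p_-$ and $\p$ (\cite[Theorem 5.6]{DP}; see also \cite[Section 2.2]{DP2}). Since $\dim \p/\p_- = k$, there are two of them if $k = 1$, and infinitely many if $k \geq 2$. If $k = 0$, then $H_\emptyset$ is infinite dimensional and $\Par(\l)$ is infinite. For $k = 1$, the two compositions of $2$ give the values $(n+1)!$ and $(n+2)!/6$ in Theorem~\ref{refined}.
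\end{proof}

\end{document}
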